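% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep1
\TagsOnRight
\define\Hom{\operatorname{Hom}}
\define\Rep{\operatorname{Rep}}
\define\Ad{\operatorname{Ad}}
\define\tr{\operatorname{tr}}
\topmatter
\title Coset modular categories from charge transporters \endtitle
\abstract
We give short proofs of the two general theorems of F. Xu's paper
``3-manifold invariants from cosets''. The first says that a cofinite
coset of $\mu$-rational theories gives a unitary modular category. We
obtain the non-degeneracy of the braiding by placing one charge
transporter of the coset in a two-interval algebra of the ambient theory
and taking a slice of it. The second is the factorization of coset link
invariants, which we read off from the definition of the braiding.
Neither proof uses $\alpha$-induction, relative braidings, or the
$\mu$-index or strong additivity of the coset.
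\endabstract
\endtopmatter
\document

\heading Introduction \endheading

This paper concerns the construction of 3-manifold invariants from coset
conformal field theories given by F. Xu in [X]. Let $H\subset G_k$ be a
cofinite coset, and assume that the theories of $G$ and $H$ are
$\mu$-rational. The main theorem of [X], Th. A, states that the branching
representations $(i,\alpha)$ generate a unitary modular category
$C(G/H)$. Its companion Th. B factorizes the link invariants colored by
those $(i,\alpha)$ whose dimension is $d(i)d(\alpha)$. We prove both
under the original hypotheses.

The substance of Th. A is that the irreducible subsectors of the
$(i,\alpha)$ are closed under fusion and have an invertible $S$-matrix.
There are three earlier approaches.

In [X] both facts are quoted from [X2]. There one computes the
$\mu$-index of the coset. One then computes the global indices of several
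systems of $\alpha$-induced sectors (cf. [LR], [X4], [BE]), using the
modular invariance theorem of [BEK]. Comparing the two allows one to
apply [KLM] to the coset. After Prop. 2.4 of [X2] there is a second proof
of non-degeneracy, which is the closest earlier argument to ours. It uses
the same count of global indices, together with relative braidings, to
turn a degenerate sector of the coset into a degenerate sector of $G$.
The plan of testing such a sector inside the theory of $G$ is therefore
Xu's.

Longo [L3] proved through an analysis of intermediate subfactors that the
coset is strongly additive. So [KLM] applies to the category of all its
sectors, which must then be identified with $C(G/H)$.

Finally there are categorical treatments (cf. [FFRS], and [SY] for recent
related work). These start from the modularity of the theory of $G$ and
from its description by local modules over a commutative algebra.

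Our argument is the following. Let $x$ be a degenerate irreducible sector
of the coset, and let $u$ transport it from an interval $I_1$ to a distant
interval $I_3$. Degeneracy implies that $u$ commutes with the transporters
of the theory of $G$ between the two complementary intervals. Hence
$u\in\Cal A_G(I_1)\otimes\Cal A_G(I_3)$. A nonzero slice of $u$ lies in
$\Cal A_G(I_1)$ and still commutes with $\Cal A_H(I_1)$, so it belongs to
the coset. It intertwines $x$ with the identity, and so $x$ is trivial.

This approach has two advantages. The first is that no endomorphism is
ever extended to a larger algebra, so the theory of induced sectors and
local modules disappears. The second is that no rationality property of
the coset is needed in advance. Beyond the basic theory of sectors and of
loop group representations, we import the formula $\mu_G=\sum_i d(i)^2$
of [KLM] for the ambient theory (due to [X3] for $SU(N)$). Each approach
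above also needs this formula, or the modularity theorem deduced from it.
We do not quote the non-degeneracy of any braiding.

The paper is arranged as follows. In \S1.1 to \S1.3 we fix notation and
state the results which we quote. In \S1.4 we prove, for completeness, two
known general lemmas on braided categories. Closure under fusion is
proved in \S1.5, non-degeneracy in \S1.6, and Th. A in \S1.7. In \S2 we
prove Th. B. The new steps are Prop. 1.6.2 and Lemma 2.1.1.

\heading \S1. The modular category of a coset \endheading

\subheading{\S1.1 Unitary modular categories}
We follow Chapters I and II of [Tu], and write $VW$ for $V\otimes W$.
Consider a strict monoidal $*$-category over $\Bbb C$ with a unitary
braiding $c$ and a duality $b_V:1\to V\bar V$, $d_V:\bar VV\to1$. It is a
{\it unitary ribbon category} if there are natural unitaries
$\theta_V:V\to V$ with
$$
\gather
\theta_{VW}=c_{W,V}c_{V,W}(\theta_V\otimes\theta_W), \tag 1.1.1\\
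(\theta_V\otimes1)b_V=(1\otimes\theta_{\bar V})b_V, \tag 1.1.2\\
b_V^*=d_Vc_{V,\bar V}(\theta_V\otimes1),\qquad
d_V^*=(1\otimes\theta_V^*)c_{\bar V,V}^*b_V, \tag 1.1.3
\endgather
$$
and if the trace is positive. By (1.1.3) the trace of $f:V\to V$ is
$b_V^*(f\otimes1)b_V$.

The category is {\it modular} if it has a finite set $X$ of simple objects
which contains $1$, is closed under duals up to isomorphism, dominates all
objects, and has an invertible matrix
$$
S_{x,y}=\tr(c_{y,x}c_{x,y}),\qquad x,y\in X .
$$
Domination holds when every object is a finite direct sum of members of
$X$. The unitary $c_{y,x}c_{x,y}$ is the {\it monodromy} of $x$ and $y$.

\subheading{\S1.2 Sectors}
We use the calculus of finite index homomorphisms between type III
factors (cf. [L1], [L2], [LRo]). For $\rho,\sigma:N\to M$, let
$\Hom(\rho,\sigma)$ be the space of $t\in M$ with $t\rho(n)=\sigma(n)t$
for all $n$. It has finite dimension $\langle\rho,\sigma\rangle$. The
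tensor product is composition, and $f\otimes g=f\rho(g)$ when $f$ has
source $\rho$.

Every $\rho$ is a finite direct sum of irreducibles, and $\prec$ denotes
containment. Conjugates exist, and Frobenius reciprocity holds:
$$
\langle\rho\sigma,\tau\rangle=\langle\sigma,\bar\rho\tau\rangle
=\langle\rho,\tau\bar\sigma\rangle .
$$
The dimension $d(\rho)=d(\bar\rho)$ is the square root of the minimal
index, and it is additive and multiplicative. Both $d$ and
$\langle\ ,\ \rangle$ are multiplicative under tensor products of factors.
If $N\subset M$ is irreducible of finite index and $P$ is intermediate,
then $[M:N]=[M:P][P:N]$.

Each $\rho$ has a {\it standard solution} $r:1\to\bar\rho\rho$,
$\bar r:1\to\rho\bar\rho$ of the conjugate equations
$$
(\bar r^*\otimes1)(1\otimes r)=1,\quad (r^*\otimes1)(1\otimes\bar r)=1,
\quad r^*r=\bar r^*\bar r=d(\rho). \tag 1.2.1
$$
The functional $\tr f=r^*(1\otimes f)r=\bar r^*(f\otimes1)\bar r$ does not
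depend on the standard solution. It is positive and faithful, and
$\tr(fg)=\tr(gf)$. Products of standard solutions are standard. Hence
partial traces preserve $\tr$, and $\tr(f\otimes g)=\tr f\,\tr g$.

\subheading{\S1.3 Conformal precosheaves and their representations}
By a {\it net} we mean an irreducible conformal precosheaf on $S^1$ as in
[GL]. The local algebras $\Cal F(I)$ of a nontrivial net are type III
factors, and Haag duality $\Cal F(I)'=\Cal F(I')$ holds. Representations
$\rho=\{\rho_J\}$ are covariant with positive energy and act on separable
spaces.

Up to equivalence a representation can be {\it localized} in any interval
$I$, i.e., it acts on the vacuum space and $\rho_{I'}=id$. Then $\rho_J$ is
an endomorphism of $\Cal F(J)$ for all $J\supset I$. A unitary
intertwining two localized forms of a representation is a
{\it transporter}. Let $\Rep_I\Cal F$ be the category of finite index
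representations localized in $I$. We quote four facts.

(F1) (\S2 of [GL]). $\Rep_I\Cal F$ is closed under products,
subrepresentations and conjugates. An element of $\Cal F(I)$ which
intertwines $\rho_I$ with $\sigma_I$ intertwines the representations $\rho$
and $\sigma$. So we may identify $\rho\in\Rep_I\Cal F$ with the
endomorphism $\rho_I$.

(F2) (the definition of the braiding, cf. [FRS]). Remove four points from
$S^1$, and call the remaining intervals $I=I_1,I_2,I_3,I_4$ in clockwise
order. Put
$$
J=I_4',\qquad K=I_2' .
$$
This notation is kept throughout. Let $\rho,\sigma\in\Rep_I\Cal F$, and let
$u$ transport $\sigma$ to $I_3$. By Haag duality
$u\in\Cal F(J)\cap\Cal F(K)$. The unitary braiding of $\Rep_I\Cal F$
satisfies
$$
c_{\rho,\sigma}=u^*\rho_J(u),\qquad c_{\sigma,\rho}^*=u^*\rho_K(u).
\tag 1.3.1
$$
Thus $\rho$ and $\sigma$ have trivial monodromy if and only if
$\rho_J(u)=\rho_K(u)$.

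(F3) (\S2 and \S3 of [LR]). Let $\Cal N\subset\Cal B$ be a subnet of finite
index, and let $\iota:\Cal N(I)\to\Cal B(I)$ be the inclusion. Let $W$ be a
unitary from the vacuum space of $\Cal B$ onto that of $\Cal N$ which
intertwines the actions of $\Cal N(I')$. Then
$\bar\iota=\Ad W:\Cal B(I)\to\Cal N(I)$ is conjugate to $\iota$. So for
$\rho\in\Rep_I\Cal B$ the restriction $\Ad W\circ\rho|_{\Cal N}$ is the
object $\bar\iota\rho\iota$ of $\Rep_I\Cal N$.

(F4) (\S5 of [KLM], in particular Th. 33). A net $\Cal F$ is
{\it $\mu$-rational} if it is strongly additive, it is split, and
$$
\mu_{\Cal F}=[(\Cal F(I_1)\vee\Cal F(I_3))':\Cal F(I_2)\vee\Cal F(I_4)]
$$
is finite. Split means that $\Cal F(I_1)\vee\Cal F(I_3)$ is naturally
isomorphic to $\Cal F(I_1)\otimes\Cal F(I_3)$; for loop group nets this is
automatic (cf. [FG]). A $\mu$-rational net has finitely many irreducible
sectors $\rho_i$, all of finite index, and
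$$
\mu_{\Cal F}=\sum_i d(\rho_i)^2 . \tag 1.3.2
$$

\subheading{\S1.4 Two general lemmas}
Both lemmas hold for any net $\Cal F$, and neither is new. For the first
see [LRo], [Mu] and \S1.7 of [X]. The second is Rehren's argument [Reh].

For $V\in\Rep_I\Cal F$ with a standard solution $(r,\bar r)$, put
$b_V=\bar r$ and $d_V=r^*$. Let
$$
\theta_V=(r^*\otimes1)(1\otimes c_{V,V})(r\otimes1),\qquad
\theta'_V=(1\otimes\bar r^*)(c_{V,V}\otimes1)(1\otimes\bar r)
$$
be the left and right partial traces of $c_{V,V}$.

\proclaim{Lemma 1.4.1}
With $c,b,d,\theta$ as above, $\Rep_I\Cal F$ is a unitary ribbon category
whose trace is that of \S1.2.
\endproclaim
\demo{Proof}
For $f:V\to W$ and $g:W\to V$, the naturality of $c$ and the trace
property give
$$
\align
\tr(g\theta_Wf)&=\tr((1\otimes fg)c_{W,W})=\tr((g\otimes f)c_{V,W})\\
&=\tr((gf\otimes1)c_{V,V})=\tr(gf\theta'_V).
\endalign
$$
Hence $\theta_Wf=f\theta_V'$. So $\theta=\theta'$, and $\theta$ is natural
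and independent of the standard solutions. The naturality of $c$ also
gives
$$
\align
(r^*\otimes1)(1\otimes c_{V,V})&=(1\otimes r^*)(c^*_{V,\bar V}\otimes1),\\
(c_{V,V}\otimes1)(1\otimes\bar r)&=(1\otimes c^*_{V,\bar V})(\bar r\otimes1),\\
(1\otimes c_{V,V})(r\otimes1)&=(c^*_{\bar V,V}\otimes1)(1\otimes r).
\endalign
$$
Insert these in $\theta_V$, $\theta'_V$ and $\theta_V$ respectively. By
(1.2.1) we get
$$
(\theta_V\otimes1)\bar r=c^*_{V,\bar V}r,\qquad
(1\otimes\theta_V^*)r=c_{V,\bar V}\bar r,\qquad
(\theta_V^*\otimes1)\bar r=c_{\bar V,V}r .
$$
The first two give $(1\otimes\theta_V\theta_V^*)r=r$, so $\theta_V$ is
unitary. The first and third are then (1.1.3), which identifies the trace.
The third, compared with the second for $\bar V$, gives (1.1.2).

Finally,
$$
c_{VW,VW}=(1\otimes c_{V,W}\otimes1)(c_{V,V}\otimes c_{W,W})
(1\otimes c_{W,V}\otimes1).
$$
Trace out the first $V$ and apply the Yang-Baxter equation. The result is
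$$
(1\otimes c_{W,V})(c_{W,W}\otimes1)(1\otimes c_{V,W})
(1\otimes\theta_V\otimes1).
$$
Tracing out the first $W$ now gives (1.1.1). \qed
\enddemo

\proclaim{Lemma 1.4.2}
Let $X$ be a finite set of irreducible sectors in $\Rep_I\Cal F$ which
contains $1$ and is closed under conjugation and fusion. Suppose that $1$
is the only irreducible sector in $\Rep_I\Cal F$ having trivial monodromy
with all of $X$. Then $(S_{x,y})_{x,y\in X}$ is invertible, and $X$
contains every irreducible sector in $\Rep_I\Cal F$.
\endproclaim
\demo{Proof}
$S$ is symmetric by the trace property. Let $y$ be irreducible. Tracing
out $x$ from $m_{y,x}=c_{x,y}c_{y,x}$ gives the scalar
$\chi_y(x)=S_{x,y}/d(y)$. Since
$m_{y,xw}=(c_{x,y}\otimes1)(1\otimes m_{y,w})(c_{y,x}\otimes1)$, the map
$\chi_y$ is a character of the fusion algebra.

Put $\omega=\sum_{x\in X}d(x)x$ and $D^2=\sum_{x\in X}d(x)^2$. Frobenius
reciprocity gives $w\omega=d(w)\omega$ for $w\in X$. So if
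$\chi_y(\omega)\ne0$, then $\chi_y(w)=d(w)$ for all $w\in X$. The unitary
$m_{y,w}$ then has the same trace as the identity, so it is the identity,
and $y=1$. Thus $\sum_{x\in X}d(x)S_{x,y}=D^2\delta_{y,1}$.

For any irreducible $y,z$ we obtain
$$
\sum_{x\in X}S_{y,x}S_{\bar z,x}=\sum_{x\in X}d(x)S_{y\bar z,x}
=D^2\langle y\bar z,1\rangle=D^2\delta_{y,z}.
$$
So the vectors $(S_{y,x})_{x\in X}\in\Bbb C^X$, with $y$ running over all
irreducible sectors, are linearly independent. Both claims follow. \qed
\enddemo

\subheading{\S1.5 Rationality of cosets}
We recall the setting of [X]. Let $G$ be a simply connected compact Lie
group and $H$ a Lie subgroup. Let $\Cal B=\Cal A_G$ be the net of $LG$ at
level $k$, and let $\Cal D=\Cal A_H$ be the subnet generated by $LH$. Both
are assumed $\mu$-rational from now on. The coset net
$\Cal A=\Cal A_{G/H}$ is
$$
\Cal A(I)=\Cal D(I)'\cap\Cal B(I), \tag 1.5.1
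$$
and $\Cal N=\Cal A\vee\Cal D$ is isomorphic to $\Cal A\otimes\Cal D$. We
assume that the coset is {\it cofinite}, i.e., that
$\iota:\Cal N(I)\to\Cal B(I)$ has finite index.

The construction by endomorphisms presupposes $\Cal A\ne\Bbb C$. (If
$\Cal A=\Bbb C$, its only sector is $1$ and Th. A is trivial. Th. B for that
case follows by putting $H$ in the first factor of $G\times G$.)

As in [X], the irreducible level $k$ positive energy representations
$\pi^i$ of $LG$ are identified with the irreducible sectors of $\Cal B$
(cf. Th. 29 of [He] for the fact that there are no others). The vacuum is
$\pi^0$, and $\rho_i$ denotes $\pi^i$ localized in $I$. The
representations $(i,\alpha)$ of $\Cal A$ are defined by the branching
$$
\pi^i|_{\Cal N}=\bigoplus_\alpha\,(i,\alpha)\otimes\alpha , \tag 1.5.2
$$
where $\alpha$ runs over the irreducible sectors of $\Cal D$, and
$(i,\alpha)=0$ is allowed. By (F3) the left side is
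$\bar\iota\rho_i\iota$. It has finite index, and hence so has each nonzero
$(i,\alpha)$. Let $X$ be the finite set of their irreducible subsectors.

We let $x\in\Rep_I\Cal A$ and $\alpha\in\Rep_I\Cal D$ act on $\Cal N$ as
$x\otimes id$ and $id\otimes\alpha$, so that $x\alpha=\alpha x$. The next
lemma follows \S4.2 of [X1], with the homomorphisms $\iota x$ in place of
induced endomorphisms.

\proclaim{Lemma 1.5.1}
Let $x,y\in\Rep_I\Cal A$. Then:

(1) $\Hom(\iota x,\iota y)=\Hom(x,y)$;

(2) $\langle\iota x,\rho_i\iota\bar\alpha\rangle=\langle x,(i,\alpha)\rangle$,
and $\iota\circ(i,\alpha)\prec\rho_i\iota\bar\alpha$;

(3) $X$ contains $1$ and is closed under conjugation and fusion.
\endproclaim
\demo{Proof}
Ad (1): Both $x$ and $y$ fix $\Cal D(I)$. So an element of
$\Hom(\iota x,\iota y)$ commutes with $\Cal D(I)$, and it lies in
$\Cal A(I)$ by (1.5.1). The other inclusion is clear.

Ad (2): By Frobenius reciprocity and (1.5.2),
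$$
\langle\iota x,\rho_i\iota\bar\alpha\rangle
=\langle x\alpha,\bar\iota\rho_i\iota\rangle=\langle x,(i,\alpha)\rangle .
$$
By (1), inequivalent irreducible $x$ give inequivalent irreducible
$\iota x$. The containment follows.

Ad (3): We have $1\prec\bar\iota\iota$, and the conjugate of
$\bar\iota\rho_i\iota$ is $\bar\iota\bar\rho_i\iota$. This gives the first
two claims. Let $x\prec(i,\alpha)$, $y\prec(j,\beta)$, and let $z\prec xy$
be irreducible. By (2),
$$
\iota z\prec\iota xy\prec\rho_i\iota\bar\alpha y=\rho_i\iota y\bar\alpha
\prec\rho_i\rho_j\iota\bar\beta\bar\alpha .
$$
So $\langle\iota z,\rho_l\iota\bar\gamma\rangle\ne0$ for some irreducible
$\rho_l\prec\rho_i\rho_j$ and $\gamma\prec\alpha\beta$. By (2) again,
$z\prec(l,\gamma)$. \qed
\enddemo

\subheading{\S1.6 Non-degeneracy of cosets}
For each $i$ choose copies $\sigma_i$ and $\sigma_i'=\Ad v_i\circ\sigma_i$
of $\pi^i$, localized in $I_2$ and $I_4$ respectively. The following
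consequence of (1.3.2) is from [KLM].

\proclaim{Lemma 1.6.1}
$(\Cal B(I_1)\vee\Cal B(I_3))'$ is generated by $\Cal B(I_2)$,
$\Cal B(I_4)$ and the $v_i$.
\endproclaim
\demo{Proof}
Put $N=\Cal B(I_2)\vee\Cal B(I_4)\cong\Cal B(I_2)\otimes\Cal B(I_4)$ and
$M=(\Cal B(I_1)\vee\Cal B(I_3))'$. The inclusion $N\subset M$ is
irreducible by strong additivity. Let $P\subset M$ be generated by $N$ and
the $v_i$, and let $\kappa:N\to P$ be the inclusion.

Take $0\ne t_i\in\Hom(1,\sigma_i\bar\sigma_i)\subset\Cal B(I_2)$. For
$a\in\Cal B(I_2)$ and $b\in\Cal B(I_4)$ we have
$$
v_it_i\,ab=v_i\,\sigma_i(\bar\sigma_i(a))\,\sigma_i(b)\,t_i
=\bar\sigma_i(a)\sigma_i'(b)\,v_it_i .
$$
By Frobenius reciprocity $\bar\kappa\kappa$ contains each of the
endomorphisms $\bar\sigma_i\otimes\sigma_i'$ of $N$, which are irreducible
and mutually inequivalent. Hence
$[P:N]=d(\bar\kappa\kappa)\ge\sum_id(i)^2=[M:N]$, and $P=M$. \qed
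\enddemo

\proclaim{Proposition 1.6.2}
If an irreducible $x\in\Rep_I\Cal A$ has trivial monodromy with every
member of $X$, then $x$ is equivalent to $1$.
\endproclaim
\demo{Proof}
Choose a transporter of $x$ from $I_1$ to $I_3$ on the vacuum space of
$\Cal A$. By (F2) it is the restriction to that space of a unitary
$u\in\Cal A(J)\subset\Cal B(J)$, and also of a unitary
$\tilde u\in\Cal A(K)\subset\Cal B(K)$. The transported representation
acts trivially on $\Cal A(I_1)$, so
$$
u\,x(a)=a\,u,\qquad a\in\Cal A(I_1). \tag 1.6.1
$$

By (1.3.1) the hypothesis says that $y_J(u)=y_K(\tilde u)$ for all
$y\in X$. By (1.5.2), $\pi^i|_{\Cal A}$ is a direct sum of copies of such
$y$. Therefore
$$
\pi^i_J(u)=\pi^i_K(\tilde u)\quad\text{for all }i . \tag 1.6.2
$$
For $i=0$ this says $u=\tilde u$. So $u\in\Cal B(J)\cap\Cal B(K)$, and $u$
commutes with $\Cal B(I_4)$ and $\Cal B(I_2)$.

Next, $\sigma_i'$ acts trivially on $\Cal B(J)$, and $\sigma_i$ acts
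trivially on $\Cal B(K)$. So (1.6.2) gives
$$
u=(\sigma'_i)_J(u)=v_i(\sigma_i)_J(u)v_i^*=v_i(\sigma_i)_K(u)v_i^*
=v_iuv_i^* .
$$
By Lemma 1.6.1,
$$
u\in\Cal B(I_1)\vee\Cal B(I_3)\cong\Cal B(I_1)\otimes\Cal B(I_3).
$$

Choose a normal functional $\varphi$ on $\Cal B(I_3)$ such that
$t=(id\otimes\varphi)(u)\in\Cal B(I_1)$ is nonzero. The map
$id\otimes\varphi$ is a $\Cal B(I_1)$-bimodule map. Since $u$ commutes with
$\Cal D(I_1)$, so does $t$, and hence $t\in\Cal A(I_1)$ by (1.5.1). By
(1.6.1), $t\,x(a)=at$ for $a\in\Cal A(I_1)$. So $\Hom(x,1)\ne0$. \qed
\enddemo

When $H$ is trivial, the proposition says that (1.3.2) implies
non-degeneracy. That implication is credited to M\"uger after Cor. 37 of
[KLM]. Slices of intertwiners are also used in \S3 of [KLM], to bound the
number of sectors. The point here is that the two-interval algebra of
$\Cal B$ is enough to treat the coset, because (1.5.1) brings the slice
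back into $\Cal A$.

\subheading{\S1.7 The category $C(G/H)$}
As in [X], choose endomorphisms in $\Rep_I\Cal A$ representing the members
of $X$ and the nonzero $(i,\alpha)$. This family is closed under
conjugation up to equivalence, by the proof of (3) of Lemma 1.5.1. The
objects of $C(G/H)$ are the finite products of these endomorphisms, and
the morphisms are all intertwiners. The braiding is (1.3.1). The duality
is given by standard solutions and their products, and the twist is the
$\theta$ of \S1.4.

\proclaim{Theorem A}
Suppose that $H\subset G_k$ is cofinite and that the nets of $H$ and $G$
are $\mu$-rational. Then $C(G/H)$ is a unitary modular category. Moreover
every irreducible finite index sector of the coset is contained in some
$(i,\alpha)$.
\endproclaim
\demo{Proof}
$C(G/H)$ is a full subcategory of $\Rep_I\Cal A$ closed under products and
duals. So it is a unitary ribbon category by Lemma 1.4.1. By (3) of Lemma
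1.5.1 the finite set $X$ contains $1$, is closed under duals, and dominates
all objects. By Prop. 1.6.2 we can apply Lemma 1.4.2, which gives the
invertibility of $S$ and the last assertion. \qed
\enddemo

\heading \S2. Link invariants of a coset \endheading

\subheading{\S2.1 Matched triples}
Let $x,\rho,a$ be objects of $\Rep_I\Cal A$, $\Rep_I\Cal B$, $\Rep_I\Cal D$
respectively. We call $(x,\rho,a)$ a {\it matched triple} in $I$ if
$$
x(n)=\rho(a(n)),\qquad n\in\Cal N(I). \tag 2.1.1
$$
Then (2.1.1) holds on $\Cal N(J)$ as well. Indeed, by (F3), $\Ad W$ turns
the two sides into the objects $\bar\iota\iota x$ and
$\bar\iota\rho\iota a$ of $\Rep_I\Cal N$. These agree on $\Cal N(I)$, so
they agree everywhere by (F1).

Suppose that $d((i,\alpha))=d(i)d(\alpha)$. Then the containment in (2) of
Lemma 1.5.1 is an equivalence. After conjugating $\rho_i$ by a unitary of
$\Cal B(I)$, the triple $((i,\alpha),\rho_i,\bar\alpha)$ is matched. We
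call such triples {\it basic}. The same construction applies in any
interval.

If $(x,\rho,a)$ and $(y,\sigma,b)$ are matched, then so is their product
$(xy,\rho\sigma,ba)$, because $xy=\rho ay=\rho ya=\rho\sigma ba$. For
matched triples $(x,\rho,a)$ and $(x',\rho',a')$, and for
$f\in\Hom(\rho,\rho')$ and $g\in\Hom(a,a')$, put
$$
f\star g=f\otimes1_\iota\otimes g=f\rho(g).
$$
This lies in $\Hom(\iota x,\iota x')=\Hom(x,x')$. The operation $\star$
respects composition and adjoints.

\proclaim{Lemma 2.1.1}
Let $(x,\rho,a)$ and $(y,\sigma,b)$ be matched triples, and let $f,g$ be as
above.

(1) $(f\star g)\otimes1_y=(f\otimes1_\sigma)\star(1_b\otimes g)$ and
$1_y\otimes(f\star g)=(1_\sigma\otimes f)\star(g\otimes1_b)$.

(2) If $f\in\Hom(\rho,\rho)$ and $g\in\Hom(a,a)$, then
$\tr(f\star g)=\tr f\,\tr g$.

(3) If the two triples are basic, then
$c_{x,y}=c_{\rho,\sigma}\star c_{a,b}^*$.
\endproclaim
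\demo{Proof}
Ad (1): The first identity holds because $\sigma b(g)=y(g)=g$. The second
holds because $y$ and $\sigma$ agree on $\Cal A(I)$, which contains
$f\star g$.

Ad (2): Take the trace of $f\star g$ on the homomorphism
$\iota x=\rho\iota a$. The left factorization gives
$d(\iota)\tr(f\star g)$, and the right one gives $\tr f\;d(\iota)\tr g$.

Ad (3): Choose a basic triple $(y',\sigma',b')$ in $I_3$ whose entries are
equivalent to $y,\sigma,b$. Choose transporters $U\in\Cal B(J)$ from
$\sigma$ to $\sigma'$ and $v\in\Cal D(J)$ from $b$ to $b'$. Put
$u=U\sigma(v)$. On $\Cal N(J)$ we have
$$
y'=\sigma'b'=\Ad u\circ\sigma b=\Ad u\circ y .
$$
So $u$ commutes with $\Cal D(J)$ and lies in $\Cal A(J)$. By (F1), applied
in $J$, it is a transporter from $y$ to $y'$.

By (2.1.1) on $\Cal N(J)$ we have $x(u)=\rho(u)$ and $v=\rho(a(v))$. Hence
(1.3.1) gives
$$
\align
c_{x,y}=u^*\rho(u)&=\sigma(v^*)\,U^*\rho(U)\,\rho\sigma(v)
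=\sigma\rho(a(v)^*)\,c_{\rho,\sigma}\,\rho\sigma(v)\\
&=c_{\rho,\sigma}\,\rho\sigma(a(v)^*v)=c_{\rho,\sigma}\star c_{a,b}^* .
\qed
\endalign
$$
\enddemo

\subheading{\S2.2 Factorization}
Let $L$ be an oriented framed link in $S^3$ with $n$ components. Write
$L(V_1,\dots,V_n)$ for its invariant with colors $V_1,\dots,V_n$ in a ribbon
category. We use three properties from I.2 of [Tu]. The invariant depends
only on the isomorphism classes of the colors. For a closed braid it is
the trace of the braid operator. It is unchanged if a component is
reversed and its color is replaced by the dual.

\proclaim{Theorem B}
Let $H\subset G_k$ be as in Theorem A, and suppose that
$d((i_p,\alpha_p))=d(i_p)d(\alpha_p)$ for $p=1,\dots,n$. Then
$$
L((i_1,\alpha_1),\dots,(i_n,\alpha_n))
=L(i_1,\dots,i_n)\,\overline{L(\alpha_1,\dots,\alpha_n)} .
$$
\endproclaim
\demo{Proof}
By Alexander's theorem $L$ is the closure of a braid $\beta$. A Markov
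stabilization changes the blackboard framing of a chosen component by
$\pm1$, so we may assume that $L$ has the blackboard framing. Let $\beta$
have $m$ strands, and let $s_1,\dots,s_{m-1}$ be the generators of the
braid group. Attach one basic triple for $(i_p,\alpha_p)$ to all the strands
of the $p$-th component. In the product of the $m$ triples the third
entries occur in reverse order.

By (1) and (3) of Lemma 2.1.1, the operator of $s_l$ on the first entries
is the $\star$ product of the operator of $s_l$ on the second entries and
that of $s_{m-l}^{-1}$ on the third. Let $\beta^\dagger$ be the image of
$\beta$ under the automorphism $s_l\mapsto s_{m-l}^{-1}$, and let
$L^\dagger$ be its closure. Multiplying and taking traces, we get from (2)
of Lemma 2.1.1
$$
L((i_1,\alpha_1),\dots,(i_n,\alpha_n))
=L(i_1,\dots,i_n)\,L^\dagger(\bar\alpha_1,\dots,\bar\alpha_n).
$$

The braid $\beta^\dagger$ is the left-right reflection of $\beta$. The braid
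$\beta^{-1}$ is the top-bottom reflection of $\beta$ with all strands
reversed. The two reflections differ by a rotation, so $L^\dagger$ is the
closure of $\beta^{-1}$ with all components reversed. Let $T$ be the
unitary operator of $\beta$ with the colors $\alpha_p$. Then
$$
L^\dagger(\bar\alpha_1,\dots,\bar\alpha_n)=\tr(T^{-1})=\overline{\tr T}
=\overline{L(\alpha_1,\dots,\alpha_n)} . \qed
$$
\enddemo

\heading References \endheading
\roster
\item"{[BE]}" J. B\"ockenhauer and D. E. Evans, {\it Modular invariants,
graphs and $\alpha$-induction for nets of subfactors I, III}, Comm. Math.
Phys. 197 (1998), 361-386; 205 (1999), 183-228.
\item"{[BEK]}" J. B\"ockenhauer, D. E. Evans and Y. Kawahigashi, {\it On
$\alpha$-induction, chiral generators and modular invariants for
subfactors}, Comm. Math. Phys. 208 (1999), 429-487.
\item"{[FFRS]}" J. Fr\"ohlich, J. Fuchs, I. Runkel and C. Schweigert,
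{\it Correspondences of ribbon categories}, Adv. Math. 199 (2006),
192-329.
\item"{[FG]}" J. Fr\"ohlich and F. Gabbiani, {\it Operator algebras and
conformal field theory}, Comm. Math. Phys. 155 (1993), 569-640.
\item"{[FRS]}" K. Fredenhagen, K.-H. Rehren and B. Schroer,
{\it Superselection sectors with braid group statistics and exchange
algebras II}, Rev. Math. Phys. Special issue (1992), 113-157.
\item"{[GL]}" D. Guido and R. Longo, {\it The conformal spin and statistics
theorem}, Comm. Math. Phys. 181 (1996), 11-35.
\item"{[He]}" A. Henriques, {\it Loop groups and diffeomorphism groups of
the circle as colimits}, Comm. Math. Phys. 366 (2019), 537-565. Numbering
as in arXiv:1706.08471.
\item"{[KLM]}" Y. Kawahigashi, R. Longo and M. M\"uger, {\it Multi-interval
subfactors and modularity of representations in conformal field theory},
Comm. Math. Phys. 219 (2001), 631-669.
\item"{[L1]}" R. Longo, {\it Index of subfactors and statistics of quantum
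fields I, II}, Comm. Math. Phys. 126 (1989), 217-247; 130 (1990), 285-309.
\item"{[L2]}" R. Longo, {\it Minimal index and braided subfactors},
J. Funct. Anal. 109 (1992), 98-112.
\item"{[L3]}" R. Longo, {\it Conformal subnets and intermediate
subfactors}, Comm. Math. Phys. 237 (2003), 7-30.
\item"{[LR]}" R. Longo and K.-H. Rehren, {\it Nets of subfactors}, Rev.
Math. Phys. 7 (1995), 567-597.
\item"{[LRo]}" R. Longo and J. E. Roberts, {\it A theory of dimension},
K-Theory 11 (1997), 103-159.
\item"{[Mu]}" M. M\"uger, {\it Galois theory for braided tensor categories
and the modular closure}, Adv. Math. 150 (2000), 151-201.
\item"{[Reh]}" K.-H. Rehren, {\it Braid group statistics and their
superselection rules}, in: The algebraic theory of superselection sectors,
World Scientific, 1990.
\item"{[SY]}" K. Shimizu and H. Yadav, {\it Transparent subalgebras and
local module categories}, arXiv:2608.19153.
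\item"{[Tu]}" V. G. Turaev, {\it Quantum invariants of knots and
3-manifolds}, Walter de Gruyter, Berlin, 1994.
\item"{[X]}" F. Xu, {\it 3-manifold invariants from cosets},
arXiv:math/9907077.
\item"{[X1]}" F. Xu, {\it Algebraic coset conformal field theories}, Comm.
Math. Phys. 211 (2000), 1-43.
\item"{[X2]}" F. Xu, {\it On a conjecture of Kac-Wakimoto}, Publ. Res. Inst.
Math. Sci. 37 (2001), 165-190. Numbering as in arXiv:math/9904098.
\item"{[X3]}" F. Xu, {\it Jones-Wassermann subfactors for disconnected
intervals}, Commun. Contemp. Math. 2 (2000), 307-347.
\item"{[X4]}" F. Xu, {\it New braided endomorphisms from conformal
inclusions}, Comm. Math. Phys. 192 (1998), 349-403.
\endroster
\enddocument
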